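\documentclass[pra,reprint,a4paper,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{bm}\let\vec\bm
\usepackage[colorlinks=true]{hyperref}
\newcommand{\kk}{\vec{k}}
\newcommand{\pp}{\vec{p}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\RR}{\mathscr{R}}

\begin{document}

\title{Radio-frequency spectroscopy of cold fermions to all orders in the pulse area}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the finite-pulse theory of momentum-resolved radio-frequency (rf)
spectroscopy beyond second order in the rf field and to interacting final
states. Up to a remainder, the signal is the occupied spectral function filtered
by a dressed resolution function, which follows from the two-level Rabi problem.
We prove a bound on the remainder that is independent of volume and temperature.
It is quadratic in the interactions for every pulse and, for a free final state,
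quadratic in the pulse area for every interaction. The vertex corrections are
evaluated completely to second order in the interactions. For pulses that return
a free atom to its initial state, they reduce to a constant factor. We also prove
that the full series in the rf amplitude has a nonzero, volume-independent radius
of convergence in any dimension, and that a conformal map sums it for any pulse
area. The results hold on a lattice and in the continuum with an ultraviolet
cutoff.
\end{abstract}

\maketitle

\section{Introduction}

The spectral function tells whether a system of fermions has quasiparticles, how
they disperse, and how long they live. In atomic gases it is measured by
radio-frequency (rf) spectroscopy, the analog of photoemission in solids. A pulse
transfers atoms to an empty hyperfine state, and their momenta are recorded after
time of flight \cite{Torma,Dao,Stewart}. Extracting the spectral function from
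such data requires a theory of the measurement.

The golden rule provides this theory for a weak and infinitely long pulse
\cite{Torma,Dao}. Berthod, K\"ohl, and Giamarchi treated pulses of finite
duration \cite{Berthod}. They showed that the momentum distribution is the
occupied spectral function convolved with a resolution function, which for a free
final state is the power spectrum of the pulse. A similar result is used in
time-resolved photoemission \cite{Freericks}. Their formula has two limitations.
It stops at second order in the rf field, with no bound on the higher orders. It
also omits the vertex corrections due to final-state interactions, which were
classified in Ref.~\onlinecite{Berthod} but not evaluated.

The first limitation has become a practical one. The breakdown of the weak-probe
regime has been mapped in a uniform gas \cite{Chen}, and recent measurements
correct for it by extrapolating in rf power \cite{Xie} or by fitting a heuristic
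saturation function \cite{Krom}. Stronger drives have been studied theoretically
for paired gases \cite{Kinnunen}, for single impurities
\cite{Knap,Mulkerin,Vivanco}, and numerically in one dimension \cite{Kombe}.
Final-state effects are understood mainly for the momentum-integrated rate at
weak drive, through symmetry and sum rules \cite{Zwierlein,Yu,Baym}, selected
diagrams \cite{Perali}, and the operator product expansion \cite{Braaten}. On the
mathematical side, Bru and de Siqueira Pedra bounded every order of response
theory for lattice fermions uniformly in the volume \cite{Bru}. At arbitrary
times their estimates give Gevrey regularity of order $d$, which does not imply
convergence in dimension $d\geqslant2$. Sharper bounds on nested commutators have
since been found for lattice spins \cite{McDonough}. To our knowledge, no
controlled relation between the spectral function and the momentum-resolved
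signal is available at large pulse area.

Here we derive such a relation, Eq.~(\ref{eq:main}), and prove a bound on its
error, Eq.~(\ref{eq:bound}). It needs the same many-body input as the formula of
Ref.~\onlinecite{Berthod}, and reduces to it for a weak pulse and a free final
state. Together with Eq.~(\ref{eq:vertex}), it gives the complete signal to second
order in all three interactions, for any pulse. We further prove that the
second-order response is the first term of a convergent series,
Eq.~(\ref{eq:strip}). Our method combines the SU(2) symmetry used in the theory of
clock shifts \cite{Zwierlein,Yu}, the filter-function description of driven
two-level systems \cite{Kofman}, and commutator estimates of the kind introduced
for continuum fermions in Ref.~\onlinecite{Gebert}.

Section~\ref{sec:theory} contains the general theory. We apply it to a free final
state in Sec.~\ref{sec:free} and to an interacting one in Sec.~\ref{sec:final}.
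Section~\ref{sec:conclusion} summarizes the results and their limitations. The
longer proofs are in three appendices.

\section{All-order theory for the momentum distribution}
\label{sec:theory}

\subsection{Model and notation}

We consider fermions with three internal states in a periodic box of volume
$\Vol$, and set $\hbar=1$. Without the rf field the Hamiltonian is $H=H_0+V$, with
$H_0=\sum_{\alpha\kk}\varepsilon_{\kk}c^{\dagger}_{\alpha\kk}c_{\alpha\kk}$ and
\begin{equation}\label{eq:V}
V=\int dx\,\big[\delta n\,(g_{12}n_2+g_{13}n_3)+g_{23}n_2n_3\big].
\end{equation}
Here $n_\alpha=\psi^\dagger_\alpha\psi_\alpha$, $\delta n=n_1-\bar n$, and
\begin{equation}
\psi_\alpha(x)=\Vol^{-1/2}\sum_{\kk}\chi_{\kk}e^{i\kk\cdot x}c_{\alpha\kk}.
\end{equation}
In the continuum, $\varepsilon_{\kk}=k^2/2m$, and the form factor
$\chi_{\kk}=e^{-b^2k^2/2}$ regularizes the contact interaction \cite{Gebert}. On a
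cubic lattice with nearest-neighbor hopping $J$, we take $\chi_{\kk}=1$ and read
$\int dx$ as a sum over sites. The unit of length is fixed by
$\Vol^{-1}\sum_{\kk}\chi_{\kk}^2=1$, so that $\|\psi_\alpha(x)\|=1$ and the
couplings are energies. The constant $\bar n\in[0,1]$ is the mean of $n_1$ at zero
coupling. We assume $g_{12}\neq0$ and write
\begin{gather}
\Delta=g_{13}-g_{12},\qquad r=g_{13}/g_{12},\nonumber\\
G=|g_{12}|+|g_{13}|+|g_{23}|.
\end{gather}

The rf field couples states $|2\rangle$ and $|3\rangle$ through
$H'(s)=\sum_{\kk}\sum_{\alpha,\beta=2,3}h_{\alpha\beta}(s)
c^\dagger_{\alpha\kk}c_{\beta\kk}$, where
\begin{equation}\label{eq:h}
h(s)=\begin{pmatrix}0&\EE^*(s)\\ \EE(s)&\omega_0+\Delta\bar n\end{pmatrix}
\end{equation}
and $\omega_0$ is the bare splitting. The Hartree energy subtracted in
Eq.~(\ref{eq:V}) is restored in Eq.~(\ref{eq:h}), apart from the term
$g_{12}\bar n(N_2+N_3)$, which commutes with $H$, $H'$, and the observable. The
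pulse $\EE(s)$ is any piecewise continuous function on $[0,t]$, where $t$ is the
time of the measurement. Its area is measured by $\theta=\int_0^tds\,|\EE(s)|$. No
rotating-wave approximation is needed. The two-level propagator $u(s,s')$ solves
$i\partial_su=h(s)u$ with $u(s',s')=1$, and $P=|u_{32}(t,0)|^2$ is the Rabi
transition probability.

The initial state $\rho$ is a thermal state of levels $|1\rangle$ and $|2\rangle$,
with level $|3\rangle$ empty. In this section we use only $[H,\rho]=0$ and
$c_{3\kk}\rho=0$. With $\|X\|_\rho^2=\mathrm{Tr}\,\rho X^\dagger X$, the signal is
$\langle n_{\kk}(t)\rangle=\|c_{3\kk}(t)\|_\rho^2$, where $c_{3\kk}(t)$ evolves
with $H+H'$. The spectral function describes the undriven operator
$a_{\kk}(s)=e^{i\varepsilon_{\kk}s}e^{iHs}c_{2\kk}e^{-iHs}$:
\begin{equation}\label{eq:spectral}
\langle a^\dagger_{\kk}(s')a_{\kk}(s)\rangle=\int d\varepsilon\,
A_2(\kk,\varepsilon)f(\varepsilon)\,e^{-i\omega(s-s')}.
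\end{equation}
Here $f$ is the Fermi function, and
$\omega=\varepsilon-\xi_{\kk}-g_{12}\bar n$, with
$\xi_{\kk}=\varepsilon_{\kk}-\mu$, is the energy measured from the Hartree band.

\subsection{Exact amplitude in the rotating frame}

For an operator field $X(x)$, let
$X_{\kk}=\Vol^{-1/2}\chi_{\kk}\int dx\,e^{-i\kk\cdot x}X(x)$. Since
$\chi_{\kk}\leqslant1$, Parseval's identity gives
\begin{equation}\label{eq:Parseval}
\frac{1}{\Vol}\sum_{\kk}\|X_{\kk}\|_\rho^2\leqslant\sup_x\|X(x)\|^2.
\end{equation}
For $\alpha=2,3$ we have $[c_{\alpha\kk},V]=(j_\alpha)_{\kk}$, with
$j_\alpha=[g_{1\alpha}\delta n+g_{23}(n_2+n_3)]\psi_\alpha$. We used
$n_\alpha\psi_\alpha=0$. The Heisenberg equations are thus
\begin{equation}\label{eq:Heisenberg}
i\partial_sc_{\alpha\kk}=\varepsilon_{\kk}c_{\alpha\kk}
+\sum_\beta h_{\alpha\beta}c_{\beta\kk}+(j_\alpha)_{\kk}.
\end{equation}

We write the evolution operator as $U_{\rm rf}(s)U(s)$, where $U_{\rm rf}$ is
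generated by $H'$ alone. Conjugation by $U_{\rm rf}$ multiplies the doublet
$(\psi_2,\psi_3)$ by $u(s,0)$. It leaves $H_0$, $n_2+n_3$, and $n_2n_3$ invariant,
so that it changes only the part $\Delta\int dx\,\delta n\,n_3$ of $H$. Hence $U$
is generated by $H+Q(s)$, with
\begin{align}
Q(s)&=\Delta\int dx\,\delta n\sum_{\alpha\beta}q_{\alpha\beta}(s)
\psi^\dagger_\alpha\psi_\beta,\label{eq:Q}\\
q(s)&=u^{-1}(s,0)|3\rangle\langle3|u(s,0)-|3\rangle\langle3|.\label{eq:q}
\end{align}
The matrix $q$ is the difference of two rank-one projectors with overlap
$|u_{33}|^2$. Its eigenvalues are therefore $\pm|u_{32}(s,0)|$.

Integrating Eq.~(\ref{eq:Heisenberg}) with $j_\alpha$ as a source, we obtain the
exact relation
\begin{multline}\label{eq:exact}
e^{i\varepsilon_{\kk}t}c_{3\kk}(t)=\sum_\beta u_{3\beta}(t,0)c_{\beta\kk}\\
-i\int_0^tds\,e^{i\varepsilon_{\kk}s}U^{-1}(s)Y_{\kk}(s)U(s),
\end{multline}
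where $Y=\sum_\alpha u_{3\alpha}(t,s)U_{\rm rf}^{-1}j_\alpha U_{\rm rf}$.
Explicitly,
\begin{align}
Y(x,s)&=\delta n\,[v_2(s)\psi_2+v_3(s)\psi_3]\nonumber\\
&\quad+g_{23}[u_{32}(t,0)\psi_3^\dagger-u_{33}(t,0)\psi_2^\dagger]\psi_3\psi_2,
\label{eq:Y}\\
v_\beta(s)&=\sum_{\alpha=2,3}u_{3\alpha}(t,s)\,g_{1\alpha}\,u_{\alpha\beta}(s,0).
\label{eq:v}
\end{align}

\subsection{Dressed resolution function}

We expand Eq.~(\ref{eq:exact}) in $Q$ instead of $H'$. At zeroth order,
$U(s)=e^{-iHs}$. This order already contains the exact Rabi rotation and the exact
dynamics of the undriven gas.

Because $H$ keeps level $|3\rangle$ empty, only the term $v_2\,\delta n\,\psi_2$ of
Eq.~(\ref{eq:Y}) survives when acting on $\rho$. The same operator governs the
undriven motion:
\begin{equation}
\partial_sa_{\kk}(s)\,\rho=-ig_{12}e^{i\varepsilon_{\kk}s}
e^{iHs}(\delta n\,\psi_2)_{\kk}e^{-iHs}\rho.
\end{equation}
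We can thus eliminate the three-fermion operator. Acting on $\rho$, the
zeroth-order amplitude equals
\begin{equation}
\mathcal{A}_{\kk}=u_{32}(t,0)a_{\kk}(0)
+\int_0^tds\,\frac{v_2(s)}{g_{12}}\,\partial_sa_{\kk}(s).
\end{equation}
The composition law for $u$ gives $v_2/g_{12}=(1-r)w(s)+ru_{32}(t,0)$, with
$w(s)=u_{32}(t,s)u_{22}(s,0)$. This function obeys $w(0)=u_{32}(t,0)$, $w(t)=0$,
and $\partial_sw=i\tilde\EE$, where
\begin{multline}\label{eq:dressed}
\tilde\EE(s)=\EE(s)\,u_{33}(t,s)u_{22}(s,0)\\
-\EE^*(s)\,u_{32}(t,s)u_{32}(s,0)
\end{multline}
is a dressed pulse. An integration by parts yields
\begin{equation}
\mathcal{A}_{\kk}=ru_{32}(t,0)a_{\kk}(t)
-i(1-r)\int_0^tds\,\tilde\EE(s)a_{\kk}(s).
\end{equation}
This is linear in $a_{\kk}$, so that
$\langle n_{\kk}\rangle_{\RR}\equiv\|\mathcal{A}_{\kk}\|^2_\rho$ follows from
Eq.~(\ref{eq:spectral}):
\begin{subequations}\label{eq:main}
\begin{align}
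\langle n_{\kk}\rangle_{\RR}&=\int d\varepsilon\,
A_2(\kk,\varepsilon)f(\varepsilon)\,\RR(\omega),\\
\RR(\omega)&=\big|(1-r)F(\omega)+ru_{32}(t,0)e^{-i\omega t}\big|^2,\label{eq:R}\\
F(\omega)&=-i\int_0^tds\,\tilde\EE(s)e^{-i\omega s}.
\end{align}
\end{subequations}
This is our main formula. The spectral function in it is the exact one of the
initial gas. The resolution function $\RR$ requires only the solution of a
$2\times2$ problem. Since $F(0)=w(0)-w(t)=u_{32}(t,0)$, we always have $\RR(0)=P$.

\subsection{Bound on the remainder}

By Duhamel's formula, the part of Eq.~(\ref{eq:exact}) that was dropped is exactly
\begin{multline}\label{eq:E}
E_{\kk}=\int_0^tds\,e^{i\varepsilon_{\kk}s}\int_0^sds'\,U^{-1}(s')\\
\times\big[Q(s'),e^{iH(s-s')}Y_{\kk}(s)e^{-iH(s-s')}\big]U(s').
\end{multline}
Although $Q$ is extensive, its commutator with an evolved local operator is not.
We show in Appendix~\ref{app:comm} that
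\begin{multline}\label{eq:comm}
\big\|[Q(s'),e^{iH\tau}Y(x,s)e^{-iH\tau}]\big\|\\
\leqslant4|\Delta|\Lambda\,\bar u\,\big(|g_{12}|\bar u+|g_{13}|+|g_{23}|\big)
\end{multline}
for $0\leqslant\tau\leqslant t$. Here
$\bar u=\max_{s,s'}|u_{32}(s,s')|\leqslant\min(1,\theta)$, and
\begin{equation}\label{eq:Lambda}
\Lambda\leqslant3\kappa e^{6G\kappa t}.
\end{equation}
The constant $\kappa$ measures the spreading of a free wave packet. It equals
$[1+(t/2mb^2)^2]^{d/4}$ in the continuum and $e^{2dJt}$ on the lattice. On the
lattice one also has $\Lambda\leqslant C_d(1+Jt)^d$ for all couplings, with $C_d$
depending only on $d$.

The triangle inequality bounds the difference between
$\langle n_{\kk}(t)\rangle^{1/2}$ and $\langle n_{\kk}\rangle_{\RR}^{1/2}$ by
$\|E_{\kk}\|_\rho$. Using Eqs.~(\ref{eq:Parseval}) and (\ref{eq:comm}) under the
time integrals, and the unitarity of $U$, we arrive at
\begin{multline}\label{eq:bound}
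\bigg[\frac{1}{\Vol}\sum_{\kk}\Big(\langle n_{\kk}(t)\rangle^{1/2}
-\langle n_{\kk}\rangle_{\RR}^{1/2}\Big)^2\bigg]^{1/2}\\
\leqslant2|\Delta|\Lambda t^2\,\bar u\,
\big(|g_{12}|\bar u+|g_{13}|+|g_{23}|\big).
\end{multline}
This inequality holds for all pulses, couplings, temperatures, and volumes. At
fixed $t$, it shows that Eq.~(\ref{eq:main}) is controlled in three separate
regimes.

(i) For weak interactions, the error is of order $G^2$ for every pulse, including
those that transfer all the atoms.

(ii) For a free final state, the error is of order $\bar u^2$ for any $g_{12}$.
This covers pulses of small area, and also detuned pulses of large area.

(iii) For $g_{13}=g_{12}$, the error vanishes and $\RR=P$. We recover the rigid
rotation of the gas required by symmetry \cite{Zwierlein,Yu}.

\subsection{Convergence of the response series}
\label{sec:series}

Outside these regimes, the signal is still determined by equilibrium response
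theory. Multiply both off-diagonal elements of $h$ by $\lambda$ and call the
resulting signal $n_{\kk}(\lambda)$. It vanishes at $\lambda=0$, and it is even
because $c_3\to-c_3$ reverses the sign of $\lambda$. Its expansion is
\begin{equation}\label{eq:series}
n_{\kk}(\lambda)=\sum_{j\geqslant1}\lambda^{2j}n_{\kk}^{(2j)},
\end{equation}
where $n^{(2)}_{\kk}$ is the sum of all the diagrams of
Ref.~\onlinecite{Berthod}. For $\Delta\neq0$ we define
\begin{equation}\label{eq:lc}
\gamma_c=\frac{7G}{8(e^{14G\kappa t}-1)},\quad
\lambda_c=\frac{1}{2\theta}\ln\Big(1+\frac{\gamma_c}{|\Delta|}\Big).
\end{equation}
We prove in Appendix~\ref{app:analytic} that $n_{\kk}(\lambda)$ is analytic in the
whole strip $|\mathrm{Im}\,\lambda|\leqslant\lambda_c$, where it obeys
\begin{equation}\label{eq:strip}
\frac{1}{\Vol}\sum_{\kk}|n_{\kk}(\lambda)|\leqslant B\equiv
\Big(1+\frac{\gamma_c}{|\Delta|}\Big)\big(\bar n_2^{1/2}+8Gt\big)^2,
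\end{equation}
with $\bar n_2=\langle N_2\rangle/\Vol$. No parameter is assumed to be small, and
the initial state may be superfluid or critical.

Cauchy's estimate then gives
$\Vol^{-1}\sum_{\kk}|n^{(2j)}_{\kk}|\leqslant B\lambda_c^{-2j}$. The series
(\ref{eq:series}) thus converges for $|\lambda|<\lambda_c$, uniformly in the
volume. To reach larger amplitudes, we map the strip onto the unit disk by
$\zeta=\tanh(\pi\lambda/4\lambda_c)$ and reexpand Eq.~(\ref{eq:series}) as
$\sum_j\zeta^{2j}\tilde n^{(2j)}_{\kk}$. Each $\tilde n^{(2j)}_{\kk}$ is a linear
combination of $n^{(2)}_{\kk},\ldots,n^{(2j)}_{\kk}$. Cauchy's estimate in the disk
gives, for every real $\lambda$,
\begin{equation}\label{eq:resum}
\frac{1}{\Vol}\sum_{\kk}\Big|n_{\kk}(\lambda)
-\sum_{j=1}^L\zeta^{2j}\tilde n^{(2j)}_{\kk}\Big|
\leqslant\frac{B\zeta^{2L+2}}{1-\zeta^2}.
\end{equation}

Equation~(\ref{eq:strip}) also justifies extrapolation in the rf power. The ratio
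$n_{\kk}(\lambda)/\lambda^2$ is analytic in $\lambda^2$ on a volume-independent
neighborhood of any interval $[0,\lambda_{\max}^2]$. Its polynomial interpolants
at Chebyshev points therefore converge geometrically, and their values at zero
tend to $n^{(2)}_{\kk}$. No model for the saturation is needed.

\section{Free final state}
\label{sec:free}

\subsection{Weak pulses}

We now set $g_{13}=g_{23}=0$, so that $\RR=|F|^2$. To first order in $\EE$,
Eq.~(\ref{eq:dressed}) gives
$\tilde\EE(s)=\EE(s)e^{-i(\omega_0-g_{12}\bar n)(t-s)}$, and
\begin{equation}\label{eq:weak}
\RR\simeq\Big|\int_0^tds\,\EE(s)\,
e^{i(\omega_0+\xi_{\kk}-\varepsilon)s}\Big|^2.
\end{equation}
This is the resolution function of Ref.~\onlinecite{Berthod}. It has an error of
order $\theta^4$ even in an ideal gas, where it predicts occupations larger than
one for strong pulses. Equation~(\ref{eq:main}) is exact in that case.

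\subsection{Square pulse of arbitrary area}

Consider a square pulse of duration $t$ in the rotating-wave approximation. Then
$\EE=\Omega/2$, and $h_{33}=\delta$ is the Hartree-shifted transition frequency
minus the rf frequency. With $W=(\Omega^2+\delta^2)^{1/2}$, the propagator has
\begin{align*}
u_{22}(s,0)&=e^{-i\delta s/2}\big[\cos(Ws/2)+i(\delta/W)\sin(Ws/2)\big],\\
u_{32}(s,0)&=-ie^{-i\delta s/2}(\Omega/W)\sin(Ws/2).
\end{align*}
Differentiating $w(s)$, we find
\begin{equation}
\tilde\EE(s)=\frac{\Omega}{2}e^{-i\delta t/2}\sum_\pm p_\pm e^{\pm iW(s-t/2)},
\end{equation}
with $p_\pm=(1\pm\delta/W)/2$. Therefore
\begin{equation}\label{eq:square}
F(\omega)=-i\Omega e^{-i(\delta+\omega)t/2}\sum_\pm p_\pm
\frac{\sin[(\omega\mp W)t/2]}{\omega\mp W}.
\end{equation}
For $\Omega\ll|\delta|$, a single line remains at $\omega=\delta$. At stronger
drive the resolution function becomes an Autler--Townes doublet \cite{Autler} at
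$\omega=\pm W$, and each line keeps the Fourier width $\sim1/t$. A strong pulse
thus samples the spectral function at two energies. Convolving $A_2f$ with the
power-broadened Rabi line shape, which is centered at $\omega=\delta$, would miss
this structure.

\section{Final-state effects at arbitrary pulse area}
\label{sec:final}

\subsection{Vertex corrections to second order in the interactions}

The $r$ dependence of Eq.~(\ref{eq:R}) describes the interference between
scattering events before and after the transfer. It accounts for all final-state
effects on the amplitude at first order in the couplings. One more term is needed
for the intensity at second order, namely the interference of $E_{\kk}$ with the
free amplitude $u_{32}(t,0)c_{2\kk}$.

We evaluate it in Appendix~\ref{app:vertex}. At fixed $h(s)$, $r$, volume, and
nonzero temperature, the result is
\begin{multline}\label{eq:vertex}
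\langle n_{\kk}(t)\rangle=\langle n_{\kk}\rangle_{\RR}
-2\Delta f_{2\kk}\,\mathrm{Re}\bigg[u^*_{32}(t,0)\int_0^tds\int_0^sds'\\
\times\sum_{\beta=2,3}v_\beta(s)\,q_{\beta2}(s')\,
\sigma_\beta(\kk,s-s')\bigg]+O(G^3).
\end{multline}
Here $f_{2\kk}=f(\xi_{\kk})$, $f_{3\kk}=0$, and
\begin{multline}\label{eq:sigma}
\sigma_\beta(\kk,\tau)=\frac{\chi_{\kk}^2}{\Vol}\sum_{\pp}\chi_{\pp}^2
e^{i(\varepsilon_{\kk}-\varepsilon_{\pp})\tau}
\big[(1-f_{\beta\pp})S_{\kk-\pp}(\tau)\\
+f_{\beta\pp}S_{\pp-\kk}(-\tau)\big],
\end{multline}
where $S_{\pp}(\tau)=\int dx\,e^{-i\pp\cdot x}
\langle\delta n(x,\tau)\delta n(0,0)\rangle_0$ is the density correlation function
of the ideal gas in state $|1\rangle$. For $\tau>0$, the quantity
$-ig_{1\beta}^2\sigma_\beta$ is the usual second-order retarded self-energy of
state $|\beta\rangle$ due to that gas.

Equation~(\ref{eq:vertex}) contains every self-energy and vertex diagram of order
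$G^2$, with any number of rf vertices. The coupling $g_{23}$ does not appear in it.
In particular, the $2$--$3$ Hartree shift included in Ref.~\onlinecite{Berthod} is
canceled by exchange in a uniform gas, as expected from
Ref.~\onlinecite{Zwierlein}. The cancellation extends to the full momentum
distribution at second order.

\subsection{Closed pulses}

We call a pulse closed if $u_{32}(t,0)=0$. An example is a square pulse for which
$Wt$ is a multiple of $2\pi$. The second term in Eq.~(\ref{eq:vertex}) then
vanishes, and so does the second term in Eq.~(\ref{eq:R}). We are left with
\begin{multline}\label{eq:closed}
\langle n_{\kk}(t)\rangle=\Big(1-\frac{g_{13}}{g_{12}}\Big)^2
\int d\varepsilon\,A_2(\kk,\varepsilon)f(\varepsilon)|F(\omega)|^2\\+O(G^3).
\end{multline}
Since $F(0)=0$, the free-particle line is absent, and the signal is itself of
order $G^2$. A closed pulse therefore isolates the spectral weight created by
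interactions. At leading order the final state only rescales this signal, by the
same factor at all momenta and frequencies, even if $g_{13}$ and $g_{23}$ are as
large as $g_{12}$.

As an application, take a weakly interacting three-dimensional gas and a square
pulse with $Wt\gg1$. Suppose that $W$ lies far above the Fermi and thermal
energies and far below the cutoff. At large $k$, the function $A_2f$ has weight
$C/(\Vol k^4)$ concentrated near $\omega=-k^2/m$, where $C$ is the contact
\cite{Tan,Schneider}. The lower line of Eq.~(\ref{eq:square}) gives
$|F|^2\to(\pi\Omega^2t/2)p_-^2\delta(\omega+W)$. The number of atoms in state
$|3\rangle$ near $k=\sqrt{mW}$ thus grows at the rate
\begin{equation}\label{eq:contact}
\dot N=\frac{(1-r)^2\,\Omega^2C}{32\pi\sqrt m\,W^{3/2}}
\Big(1-\frac{\delta}{W}\Big)^2.
\end{equation}
For $-\delta\gg\Omega$, this is the known high-frequency tail with its
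weak-coupling final-state factor \cite{Braaten}. On resonance it becomes
$(1-r)^2C\sqrt{\Omega/m}/32\pi$, which no finite order in the rf field can
produce.

\subsection{Relaxation after the pulse}

Once the pulse is over, $v_\beta=g_{13}u_{3\beta}(t,0)$ and
$q_{\beta2}=u^*_{3\beta}(t,0)u_{32}(t,0)$. Consider the order-$G^2$ result in a
large system where $\sigma_\beta$ decays in time, and let
$\Gamma_\beta=2\,\mathrm{Re}\int_0^\infty d\tau\,\sigma_\beta(\kk,\tau)$. For
delays longer than this decay time, the second term of Eq.~(\ref{eq:vertex})
changes at the rate $-g_{13}\Delta f_{2\kk}P[P\Gamma_2+(1-P)\Gamma_3]$. In
$\langle n_{\kk}\rangle_{\RR}$, only the cross term depends on $t$. It has
magnitude $2r(1-r)Pf_{2\kk}$ and is damped at the rate $g_{12}^2\Gamma_2/2$ of the
hole propagator. Adding the two contributions gives
\begin{equation}
\partial_t\langle n_{\kk}\rangle=g_{13}\Delta\,P(1-P)\,f_{2\kk}\,
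(\Gamma_2-\Gamma_3).
\end{equation}

This result provides two checks. It vanishes after a $\pi$ pulse, which produces a
Fermi distribution already in equilibrium with state $|1\rangle$. Its sum over
$\kk$ also vanishes, because by Eq.~(\ref{eq:sigma}) the summand of
$\sum_{\kk}f_{2\kk}(\Gamma_2-\Gamma_3)$ is odd under $\kk\leftrightarrow\pp$.
Elastic collisions in the final state therefore redistribute the signal. If they
are described by a lifetime alone, as in the Lorentzian model of
Ref.~\onlinecite{Berthod}, the total signal decays instead. The vertex corrections
restore the conservation of $N_3$.

\section{Conclusion}
\label{sec:conclusion}

The relation between the rf signal and the spectral function extends beyond weak
pulses and free final states. The bare pulse must be replaced by the dressed pulse
(\ref{eq:dressed}), and one interference term must be added to the resolution
function. We have bounded the error of this formula uniformly in the volume and
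completed it to second order in the interactions. We have also shown that the full
response series converges, and that it determines the signal at any pulse area.

Some limitations remain. The gas was assumed to be uniform. The bounds concern
averages over momentum, and their constants are worst-case estimates. In
particular, $\lambda_c$ decreases rapidly with $t$, so that Eq.~(\ref{eq:resum})
is not an efficient algorithm for long pulses. The constants also depend on the
cutoff, and we make no claim for a zero-range unitary gas under strong drive. The
lattice bounds of Ref.~\onlinecite{McDonough} may help with the dependence on $t$,
while the unitary gas calls for a ladder summation in the rotating frame.

\appendix

\section{Commutator estimates}
\label{app:comm}

By a \emph{field} at $x$ we mean $\sum_\alpha e_\alpha\psi_\alpha(x)$ (sign $-$)
or its adjoint (sign $+$), with $e$ a unit vector in $\mathbb{C}^3$. Fields have
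norm one. A \emph{monomial} is a product of fields at the same point. A linear
combination of monomials has \emph{weight} at most $c$ if the moduli of its
coefficients sum to at most $c$. All quartic monomials below contain two fields of
each sign.

Since $\delta n=(1-\bar n)\psi_1^\dagger\psi_1-\bar n\psi_1\psi_1^\dagger$ has
weight one, the integrand of $V$ has weight $G$. Diagonalizing $q$ shows that the
integrand of $Q$ has weight at most $2|\Delta|\bar u$. The rows of $u$ are unit
vectors, so $Y$ is cubic with weight at most
$|g_{12}|\bar u+|g_{13}|+|g_{23}|$.

Let $[\cdot,\cdot\}$ be the graded commutator, and write
$\partial_\phi X=[\phi,X\}$ for a field $\phi$. The Leibniz rule gives
\begin{equation}\label{eq:Leibniz}
\big\|[\phi_1\cdots\phi_n,X\}\big\|\leqslant\sum_{i=1}^n\|\partial_{\phi_i}X\|.
\end{equation}
This remains true if the fields are evolved unitarily.

The anticommutator of two freely evolved fields
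$\phi^0(x,s)=e^{iH_0s}\phi(x)e^{-iH_0s}$ is a number. It vanishes for equal signs,
and otherwise its modulus is at most $|K(x-x',s-s')|$, with
\begin{equation}
K(x,s)=\frac{1}{\Vol}\sum_{\kk}\chi_{\kk}^2e^{i\kk\cdot x-i\varepsilon_{\kk}s}.
\end{equation}
We have $\int dx\,|K(x,s)|\leqslant\kappa$ for $|s|\leqslant t$. On the lattice,
this follows by expanding the exponential in the hopping. In the continuum, $K$ is
the sum of the periodic images of $(4\pi a)^{-d/2}e^{-x^2/4a}$, with
$a=b^2+is/2m$. The $L^1$ norm of this Gaussian is $(|a|/b^2)^{d/2}\leqslant\kappa$.

For an odd operator $X$, define
\begin{equation}
|X|_1=\sum_\pm\int dy\,\sup\|\partial_{\phi_\pm(y)}X\|,
\end{equation}
with the supremum over unit vectors. Let $\Lambda$ be the supremum of
$|e^{iH\tau}\mathfrak{m}e^{-iH\tau}|_1$ over cubic monomials $\mathfrak{m}$ and
$0\leqslant\tau\leqslant t$. Equation~(\ref{eq:Leibniz}) gives
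$\|[Q,X]\|\leqslant4|\Delta|\bar u\,|X|_1$, which proves Eq.~(\ref{eq:comm}).

To bound $\Lambda$, let $A(\tau)$ be the supremum of
$|e^{iH\tau}\phi e^{-iH\tau}|_1$ over fields. By Eq.~(\ref{eq:Leibniz}), the same
quantity for a cubic monomial is at most $3A(\tau)$. Now
\begin{multline}
e^{iH\tau}\phi(x)e^{-iH\tau}=\phi^0(x,\tau)\\
+i\int_0^\tau ds\,e^{iHs}[V,\phi^0(x,\tau-s)]e^{-iHs}.
\end{multline}
The commutator is an integral over $x'$ of cubic terms with weight at most
$2G|K(x-x',\tau-s)|$. Hence
$A(\tau)\leqslant\kappa+6G\kappa\int_0^\tau ds\,A(s)$, and Gr\"onwall's lemma gives
Eq.~(\ref{eq:Lambda}).

On the lattice we may instead use the Lieb--Robinson bound for fermions
\cite{Nachtergaele}. After the on-site terms are removed by an interaction
picture, it reads
$\|\partial_{\phi(y)}(e^{iH\tau}\mathfrak{m}(x)e^{-iH\tau})\|\leqslant
c\,e^{c'J\tau-|x-y|}$, where $c$ and $c'$ depend only on $d$. The same norm is at
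most $2$. Summing the smaller of the two bounds over $y$ gives
$\Lambda\leqslant C_d(1+Jt)^d$.

\section{Second-order interference term}
\label{app:vertex}

We have $\langle n_{\kk}(t)\rangle=\|\mathcal{A}_{\kk}+E_{\kk}\|_\rho^2$, with
$E_{\kk}=O(G^2)$ and $\mathcal{A}_{\kk}=u_{32}(t,0)c_{2\kk}+O(G)$. Thus
\begin{equation}\label{eq:cross}
\langle n_{\kk}(t)\rangle-\langle n_{\kk}\rangle_{\RR}
=2\,\mathrm{Re}\big[u_{32}^*(t,0)\langle c^\dagger_{2\kk}E_{\kk}\rangle_0\big]
+O(G^3),
\end{equation}
where the state and all evolutions in Eq.~(\ref{eq:E}) may be taken as free. The
$g_{23}$ part of $Y$ does not contribute, because it leaves a single factor
$\langle\delta n\rangle_0=0$.

Let unprimed operators be at $(x,s)$ and primed ones at $(y,s')$. Write
$\hat q'=\sum q_{\alpha\beta}(s')\psi'^\dagger_\alpha\psi'_\beta$ and $\tau=s-s'$.
The remaining commutator is
\begin{multline}\label{eq:twoterms}
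[\delta n'\hat q',\delta n\,\psi_\beta]=[\delta n',\delta n]\,\hat q'\psi_\beta\\
-\delta n\,\delta n'\,K(x-y,\tau)\sum_\alpha q_{\beta\alpha}\psi'_\alpha.
\end{multline}
We multiply it by $\Delta v_\beta(s)e^{i\varepsilon_{\kk}s}c^\dagger_{2\kk}$,
average, integrate over $y$, and take the component $\kk$ in $x$. We use
$\langle c^\dagger_{2\kk}\psi'_\alpha\rangle_0=\delta_{\alpha2}\Vol^{-1/2}
\chi_{\kk}f_{2\kk}e^{i\kk\cdot y-i\varepsilon_{\kk}s'}$. The second term of
Eq.~(\ref{eq:twoterms}) gives
\begin{equation}\label{eq:B1}
-\Delta f_{2\kk}v_\beta q_{\beta2}\frac{\chi_{\kk}^2}{\Vol}\sum_{\pp}\chi_{\pp}^2
e^{i(\varepsilon_{\kk}-\varepsilon_{\pp})\tau}S_{\kk-\pp}(\tau).
\end{equation}
The first term requires $\beta=2$, and Wick's theorem yields
\begin{multline}
\langle c^\dagger_{2\kk}\hat q'\psi_2\rangle_0=q_{22}\big[
\langle c^\dagger_{2\kk}\psi_2\rangle_0\langle n'_2\rangle_0\\
-\langle c^\dagger_{2\kk}\psi'_2\rangle_0
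\langle\psi'^\dagger_2\psi_2\rangle_0\big].
\end{multline}
The direct contraction multiplies $\int dy\,\langle[\delta n',\delta n]\rangle_0$.
This vanishes because $\int dy\,n_1$ commutes with the free thermal state. The
exchange contraction gives
\begin{multline}\label{eq:B2}
-\Delta f_{2\kk}v_2q_{22}\frac{\chi_{\kk}^2}{\Vol}\sum_{\pp}\chi_{\pp}^2
e^{i(\varepsilon_{\kk}-\varepsilon_{\pp})\tau}\\
\times f_{2\pp}\big[S_{\pp-\kk}(-\tau)-S_{\kk-\pp}(\tau)\big].
\end{multline}
Summing Eq.~(\ref{eq:B1}) over $\beta$ and adding Eq.~(\ref{eq:B2}), we obtain
$-\Delta f_{2\kk}\sum_\beta v_\beta q_{\beta2}\sigma_\beta$. Integration over the
two times and insertion in Eq.~(\ref{eq:cross}) give Eq.~(\ref{eq:vertex}).

\section{Continuation to complex rf amplitude}
\label{app:analytic}

For complex $\lambda$ the evolution is not unitary, and $\|U\|$ may grow
exponentially with the volume. We show that conjugated local operators
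nevertheless stay bounded. The idea of a norm whose weights shrink with time is
borrowed from the abstract Cauchy--Kovalevskaya theorem \cite{Nirenberg}.

\subsection{Stability under a non-Hermitian perturbation}

Let $U(s)$ be generated by $H_0+V_0(s)+V_1(s)$. Assume that $V_0$ and $V_1$ are
continuous in $s$ and are integrals over $x$ of quartic terms with weights at most
$G$ and $\gamma$, respectively, and that $V_0$ is Hermitian. We claim that, if
$\gamma\leqslant\gamma_c$,
\begin{equation}\label{eq:stability}
\|U^{-1}(s_f)\,\mathfrak{m}\,U(s_f)\|\leqslant8
\end{equation}
for every cubic monomial $\mathfrak{m}$ and every $s_f\in[0,t]$.

We work in the interaction picture with respect to $H_0$. Let $X(s)$ solve
\begin{equation}
-\partial_sX=i[V_0(s)+V_1(s),X],
\end{equation}
with $X(s_f)=e^{iH_0s_f}\mathfrak{m}e^{-iH_0s_f}$. Then $X(0)$ is the operator in
Eq.~(\ref{eq:stability}). We label free fields by $\eta=(y,s',\pm)$ and define
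\begin{equation}
D_n(\eta_1,\ldots,\eta_n;s)=\sup\|\partial_{\eta_1}\cdots\partial_{\eta_n}X(s)\|,
\end{equation}
with the supremum over the $n$ unit vectors. The operations $\partial_\eta$
anticommute, because free fields have scalar anticommutators. Therefore $D_n$ is
symmetric in its labels.

For a continuous function $z\geqslant0$, let $\nu_s$ be the measure
$z(s')\,ds'dy$ on $0\leqslant s'\leqslant s$, summed over both signs. We set
$\ell(s)=\kappa\int_0^sds'z(s')$ and
\begin{align}
M(s)&=\sum_{n\geqslant0}\frac{1}{n!}\int d\nu_s^{\otimes n}D_n,\\
M_1(s)&=\sum_\pm\int dx\sum_{n\geqslant0}\frac{1}{n!}\int d\nu_s^{\otimes n}
D_{n+1}\big((x,s,\pm),\ldots\big).\nonumber
\end{align}
In a finite box $\nu_s$ is finite and $V_0+V_1$ is bounded. Both $D_n$ and its
Lipschitz constant in $s$ are then at most a constant times $2^n$. The sums
converge, and $M$ is absolutely continuous.

The function $M$ depends on $s$ through the measure and through $X$. By the
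symmetry of $D_n$, the growth of the measure contributes exactly $z(s)M_1(s)$ to
$dM/ds$. For the other contribution, let
$Z=\partial_{\eta_1}\cdots\partial_{\eta_n}X$. The Leibniz rule gives
\begin{multline}\label{eq:hierarchy}
-\partial_sZ=i[V_0,Z]+i[V_1,Z]\\
+i\sum_{I\neq\emptyset}\pm\big[\partial_I(V_0+V_1),\partial_{I^c}X\big\},
\end{multline}
where $I$ runs over subsets of $\{1,\ldots,n\}$ and $I^c$ is its complement. The
first term generates a unitary conjugation and does not change $\|Z\|$. Thus
$-\partial_sD_n$ is bounded, for almost every $s$, by the supremum of the norm of
the other terms.

Consider one quartic monomial at $(x,s)$ and a set with $|I|=p$. The operation
$\partial_I$ contracts $p$ of the four fields with the labels in $I$. By
Eq.~(\ref{eq:Leibniz}), the commutator of what remains is bounded by a sum over one
uncontracted field. Each term of this sum is at most
$D_{n-p+1}((x,s,\pm),\eta_{I^c};s)$, with the sign of that field. Once this field
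is chosen, there are $3!/(3-p)!$ ways to contract the others. Each contraction,
integrated over its label with $\nu_s$, gives at most $\ell(s)$. There are
$\binom np$ sets $I$, and
\begin{equation}
\frac{1}{n!}\binom np\frac{3!}{(3-p)!}=\binom3p\frac{1}{(n-p)!}.
\end{equation}
The sum over $n-p$ and the integral over $x$ rebuild $M_1$. There is a factor $2$,
because each monomial has two fields of each sign. The sum over $p$ starts at $1$
for $V_0$ and at $0$ for $V_1$. Altogether,
\begin{equation}
\frac{dM}{ds}\geqslant\Big\{z-2G\big[(1+\ell)^3-1\big]
-2\gamma(1+\ell)^3\Big\}M_1.
\end{equation}

For $\ell\leqslant1$ we have $(1+\ell)^3-1\leqslant7\ell$ and
$(1+\ell)^3\leqslant8$. The choice $z=14G\ell+16\gamma$ then makes the braces
nonnegative. With $\partial_s\ell=\kappa z$, it gives
\begin{equation}
\ell(s)=\frac{8\gamma}{7G}\big(e^{14G\kappa s}-1\big),
\end{equation}
which is indeed at most one on $[0,t]$ if $\gamma\leqslant\gamma_c$. Hence $M$ is
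nondecreasing. At $s=0$ the measure vanishes and $M(0)=\|X(0)\|$. At $s=s_f$,
counting the contractions with a cubic monomial gives
$M(s_f)\leqslant[1+\ell(s_f)]^3\leqslant8$. This proves Eq.~(\ref{eq:stability}).

\subsection{Application to the rf signal}

The matrices $u$ and $u^{-1}$ are entire in $\lambda$. We use
Eqs.~(\ref{eq:Q})--(\ref{eq:v}) to define $Q$, $U$, and $Y$ for complex $\lambda$,
and call $\Phi_{\kk}(\lambda)$ the right-hand side of Eq.~(\ref{eq:exact}). It is
entire, because $Q$ is bounded in a finite box. The function
\begin{equation}
n_{\kk}(\lambda)=\mathrm{Tr}\,\rho\,\Phi_{\kk}(\lambda^*)^\dagger
\Phi_{\kk}(\lambda)
\end{equation}
is therefore the analytic continuation of the signal.

Let $u_0$ be the unitary propagator at $\mathrm{Re}\,\lambda$, and let
$\vartheta=\theta|\mathrm{Im}\,\lambda|$. The Dyson series around $u_0$ bounds
$\|u-u_0\|$ and $\|u^{-1}-u_0^{-1}\|$ by $e^\vartheta-1$. It also gives
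$\|u(t,s)\|\,\|u(s,0)\|\leqslant e^\vartheta$.

We take for $V_0$ the operator $V+Q$ at $\mathrm{Re}\,\lambda$. It is Hermitian,
and it has weight $G$ because it is $V$ with unitarily rotated fields. The
remainder $V_1$ has the form (\ref{eq:Q}), with $q$ replaced by
\begin{equation}
(u^{-1}-u_0^{-1})|3\rangle\langle3|u+u_0^{-1}|3\rangle\langle3|(u-u_0).
\end{equation}
Both terms have rank one, so $V_1$ has weight at most
$\gamma=|\Delta|(e^{2\vartheta}-1)$. By Eq.~(\ref{eq:lc}), the condition
$\gamma\leqslant\gamma_c$ is the same as
$|\mathrm{Im}\,\lambda|\leqslant\lambda_c$.

In this strip, $Y$ has weight at most $Ge^\vartheta$, and
Eq.~(\ref{eq:stability}) gives $\|U^{-1}Y(x,s)U\|\leqslant8Ge^\vartheta$. Using
Eq.~(\ref{eq:Parseval}) and $c_{3\kk}\rho=0$ in Eq.~(\ref{eq:exact}), we find
\begin{equation}
\Big[\frac{1}{\Vol}\sum_{\kk}\|\Phi_{\kk}(\lambda)\|_\rho^2\Big]^{1/2}
\leqslant e^\vartheta\big(\bar n_2^{1/2}+8Gt\big).
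\end{equation}
The same bound holds at $\lambda^*$. Since
$e^{2\vartheta}\leqslant1+\gamma_c/|\Delta|$, the Cauchy--Schwarz inequality
yields Eq.~(\ref{eq:strip}).

\end{document}
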